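\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{res}[thm]{Result}

\def\pf{{\hfill$\Box$\medskip}}
\def\proof{{\noindent {\it Proof}.\ \ }}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{Near-Universal Cycles Exist for Every Subset Size Except $n-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(n,k)$-{\it Ucycle packing} is a cyclic sequence over $[n]$ whose
windows of $k$ consecutive terms form distinct $k$-subsets. Curtis, Hines,
Hurlbert and Moyer found packings of length $(1-o(1))\binom nk$ for fixed
$k$, and D\k{e}bski and Lonc found them for $k=o(n)$. We prove that such
packings exist uniformly for all $k\le n-3$, with no divisibility
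assumption. This settles the whole range: the case $k=n-1$ is trivial, and
for $k=n-2$ it is known that no packing is longer than $n$.
\end{abstract}

\section{Introduction}\label{Intro}

A cyclic sequence over $[n]=\{1,\ldots,n\}$ is a {\it universal cycle}, or
$(n,k)$-{\it Ucycle}, if its windows of $k$ consecutive terms run through
the $k$-subsets of $[n]$, once each. For instance, $1234531425$ is a
$(5,2)$-Ucycle. All letters occur equally often in a Ucycle, so $n$ must
divide $\binom nk$. Chung, Diaconis and Graham \cite{CDG} conjectured that
this suffices when $k$ is fixed and $n$ is large. After work on small $k$
by Jackson \cite{Jac} and Hurlbert \cite{Hur}, the conjecture was proved by
Glock, Joos, K\"uhn and Osthus.

\begin{res}\label{GJKO}\cite{GJKO}
For every $k$ there is an $n_0(k)$ such that an $(n,k)$-Ucycle exists
whenever $n\ge n_0(k)$ and $n$ divides $\binom nk$.
\end{res}

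If we ask only that the windows be distinct $k$-subsets, we obtain a
{\it Ucycle packing}. Let $p(n,k)$ be the greatest length of one. Curtis,
Hines, Hurlbert and Moyer called packings of length $(1-o(1))\binom nk$
{\it near-Ucycles}, and proved the following.

\begin{res}\label{CHHM}\cite{CHHM}
If $k$ is fixed then $p(n,k)=(1-o(1))\binom nk$.
\end{res}

The widest range of $k$ that we know of in the literature is due to
D\k{e}bski and Lonc.

\begin{res}\label{DL}\cite{DL}
If $k=o(n)$ then $p(n,k)=(1-o(1))\binom nk$.
\end{res}

At the other end, $12\cdots n$ is an $(n,n-1)$-Ucycle. Stevens et al.\
showed that the next case fails badly (see also the account in
\cite{CHHM}).

\begin{res}\label{Ste}\cite{Ste}
For $n\ge4$ we have $p(n,n-2)=n$.
\end{res}

We show that this is the only failure.

\begin{thm}\label{Near}
For every $\eps>0$ there is an $n_0$ such that
$$p(n,k)\ \ge\ (1-\eps)\binom nk$$
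for all $n\ge n_0$ and all $1\le k\le n-3$.
\end{thm}

Thus, for an arbitrary function $1\le k(n)\le n-1$, near-Ucycles exist if
and only if $k(n)\ne n-2$ for all large $n$.

When $n-k$ is small, the main difficulty is to obtain a single cycle. For
fixed $n-k\ge3$ and large $n$ dividing $\binom nk$, taking complements in
the tight Hamilton decompositions of Fan and Lu \cite{FL} partitions the
$k$-subsets into packings of length $n$. But such a partition also exists
for $k=n-2$ and odd $n$, where Result \ref{Ste} shows that no two of its
cycles can be joined.

The proof treats three ranges. When $n-k\ge n^{1/10}$ we use random walks.
When $n-k$ is fixed we give a deterministic construction, which takes up
most of the paper. The range in between is deduced from the fixed case.

\section{General Technique}\label{GenT}

Put $m=n-k$. A {\it walk} is a word over $[n]$ in which any $k+1$
consecutive letters are distinct. Its {\it states} are its ordered windows
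of length $k$. The {\it record} of a state is the set of $m$ letters that
it omits. A {\it trail} is a walk with distinct records, and two trails are
{\it disjoint} if they share no record. A closed trail is a Ucycle packing.
In each range we first find disjoint trails that contain most of the
records. We then join them by short trails, called {\it links}, whose
records are of a kind that the long trails avoid.

In one step of a walk we {\it write} a letter of the record at the back of
the state. The other $m-1$ letters of the record form the {\it hand}. We
then {\it read}, and remove, the letter at the front. The new record is the
hand together with the letter read. For example, with $n=5$ the state $12$
has record $\{3,4,5\}$. Writing $3$ leaves the hand $\{4,5\}$, and reading
$1$ gives the state $23$ with record $\{1,4,5\}$.

It helps to picture $k+1$ cells on a circle, visited in turn. At each cell
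we read the letter there and make the record. We then either {\it pass} the
letter, by writing it back, or {\it swap} it for a letter of the hand. One
circuit is a {\it round}. A written letter stays in the next $k$ states, so
\begin{equation}\label{lag}
\mbox{records at most $k$ steps apart are distinct.}
\end{equation}

Walks on disjoint alphabets can be interleaved. Products of a similar kind
were used by Rudoy \cite{Rud}. A lattice path is {\it monotone} if each
step increases one coordinate by 1.

\begin{lem}\label{Product}
Partition $[n]$ into sets $Q,A_0,\ldots,A_r$. Suppose that $A_i$ carries a
two-way infinite walk with states of length $k_i$ and records $R_i(t)$,
$t\in\Z$, where $\sum k_i=k$. Let $\gamma$ be a monotone path in
$\Z^{r+1}$ that is invariant under translation by $(k_0,\ldots,k_r)$. Then
the sets $Q\cup R_0(t_0)\cup\cdots\cup R_r(t_r)$, for $t$ along $\gamma$,
are the records of a walk.
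\end{lem}

\proof
Write the next letter of the $i$th walk whenever $\gamma$ steps in
direction $i$. Any $k$ consecutive steps include exactly $k_i$ in that
direction, and any $k+1$ include at most $k_i+1$.
\pf

The simplest factor is a {\it lane}. This is a cyclically ordered alphabet
$y(t)$, $t\in\Z_N$, written out periodically, with states of length $N-1$
and records $\{y(t)\}$.

To keep different products disjoint we give each letter $y$ a {\it label}
$\theta(y)\in\R/\Z$, and write $\theta(P)$ for the sum of the labels in
$P$. This sum will tell us which letter of a record came from the longest
lane. The device is in the spirit of the checksums of Graham and Sloane
\cite{GS}.

\section{Main Result}\label{Main}

Throughout, $\eps>0$ is a small constant and $n\to\infty$. Sections
\ref{Long}--\ref{Link} share their notation. The notation of Sections
\ref{Random} and \ref{Seed} is local to them.

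\subsection{Walking at Random}\label{Random}

Here $m\ge n^{1/10}$ and $k\to\infty$, and we work with the $k$-sets
underlying the states. Random walks of this type were used for fixed $k$ in
\cite{GJKO,JK}. Put $s=1000$, $T=2n^7$ and $\ell=n^{15}$, and let $\Omega$
be the set of all states. The {\it free walk} writes a uniformly random
letter of the record at each step. It preserves the uniform distribution on
$\Omega$, and its time reversal is its mirror image.

\begin{lem}\label{Mix}
After at least $n^7$ steps from any state, the free walk is at each state
with probability $(1+o(1))/|\Omega|$.
\end{lem}

\proof
For $f:\Omega\to\R$, let $\Pi_if$ be the average of $f$ over the $m+1$
possible values of the $i$th entry. Then $A_if=\Pi_if-(f-\Pi_if)/m$ is the
average over the $m$ values other than the present one, and $k$ steps of
the walk act as $A_1\cdots A_k$.

Suppose that $f$ has mean 0 and $L^2$-norm 1, and that
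$\|A_1\cdots A_kf\|^2=1-\eta$. Put $f_k=f$ and $f_{i-1}=A_if_i$. Since
$$\|f_i\|^2-\|f_{i-1}\|^2=(1-m^{-2})\|f_i-\Pi_if_i\|^2,$$
we have $\|f_i-\Pi_if_i\|\le2\sqrt\eta$ and
$\|f_i-f_{i-1}\|\le4\sqrt\eta$. Hence $\|f-\Pi_if\|\le4n\sqrt\eta$ for all
$i$.

Regard $f$ as a function of a permutation of $[n]$ that depends on the
first $k$ entries. Exchanging entries $i\le k$ and $j>k$ fixes $\Pi_if$, so
it moves $f$ by at most $8n\sqrt\eta$. Every permutation of the entries is
a product of at most $3n$ such exchanges. Averaging over all permutations
gives $1\le24n^2\sqrt\eta$. Therefore $kn^6$ steps contract functions of
mean 0 by a factor $e^{-\Omega(n^2)}=o(1/n!)$.
\pf

Call a walk {\it spread} if any two of its sets that are at least $s$ steps
apart share at most $k-2$ letters. By (\ref{lag}) a spread walk is a trail.
Moreover, each $(k-1)$-set lies in at most $s$ of its sets.

If a walk is to reach a given set in exactly $s$ steps from a given state,
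then the $s$ new letters are determined up to order. If each is chosen
uniformly from at least $d$ options, this has probability at most $s!/d^s$.
So the probability that a walk of at most $\ell$ steps always has at least
$\sqrt m-1$ options, but is not spread, is at most
\begin{equation}\label{spread}
\ell^2n^2s!/(\sqrt m-1)^s=o(1).
\end{equation}

Reserve a family $X$ for the links by including each $k$-set independently
with probability $\eps$. For a walk $P$ with $T$ steps, let
$w(P)=\eps^{-(T-1)}$ if $P$ is spread and its $T-1$ inner sets lie in $X$,
and let $w(P)=0$ otherwise. Let $I=I(P,P')$ be the number of inner sets
common to $P$ and $P'$. A {\it bridge} from $\alpha$ to $\beta$ is a free
walk of $T$ steps from $\alpha$, conditioned to end at $\beta$. For
independent bridges $P,P'$ from $\alpha$ to $\beta$, and given $X$, put
$$Z(\alpha,\beta)=\E\,w(P),\qquad Y(\alpha,\beta)=\E\,[w(P)w(P')I].$$

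\begin{lem}\label{Reserve}
Averaged over $X$ and over independent uniform $\alpha,\beta$, both
$(Z-1)^2$ and $Y$ are $o(1)$. If instead $P,P'$ are bridges with four
independent uniform ends, then $w(P)w(P')1_{I>0}$ has average
$O(T^2/\binom nk)$.
\end{lem}

\proof
Fix a spread walk $P'$ with $T$ steps. Run the free walk for at most $T$
steps from any state, and let $J$ count the steps that land on a set of
$P'$. Each step does so with probability at most $s/m$, so
$$\E J\ \le\ \eta:=s^2/m+T(T+1)s!/m^s=o(1).$$
The Markov property gives $\E\binom Jj\le\eta^j$. Hence
$\E\kappa^J=1+o(1)$ for every constant $\kappa\ge1$.

By Lemma \ref{Mix}, each half of a bridge, read from its fixed end, has
density $1+o(1)$ with respect to the free walk. The Cauchy--Schwarz
inequality now gives $\E\kappa^I=1+o(1)$ for any bridge $P$.

A bridge with uniform ends has density $1+o(1)$ with respect to the
stationary free walk. So $Z$ has average $1-o(1)$ by (\ref{spread}). For
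spread $P,P'$ the average of $w(P)w(P')$ over $X$ is $\eps^{-I}$. Thus
$Z^2$ has average at most $1+o(1)$. Also $Y$ has average $o(1)$, because
$I\eps^{-I}\le(2/\eps)^I-1$.

With four independent ends, $I>0$ has probability $O(T^2/\binom nk)$. Apply
the bound on $\E\kappa^J$ from the first meeting onwards.
\pf

\begin{lem}\label{Large}
If $m\ge n^{1/10}$ and $k\to\infty$ then $p(n,k)=(1-o(1))\binom nk$.
\end{lem}

\proof
With probability $1-o(1)$ we have $|X|\le2\eps\binom nk$, and we proceed
only in that case. Let $G_0$ be the complement of $X$ and put
$N=\lfloor(1-3\eps)\binom nk/\ell\rfloor$.

At stage $i=1,\ldots,N$, start at a uniformly random state whose set lies
in $G_{i-1}$. Take $\ell-1$ steps, each uniform among the steps that stay
in $G_{i-1}$. The stage fails, and stops, if it has to extend a $(k-1)$-set
whose degree in $G_{i-1}$ is less than $\sqrt m$. It also fails if the walk
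is not spread. After a failure put $G_i=G_{i-1}$. Otherwise delete the
$\ell$ sets of the trail to obtain $G_i$. Note that
$|G_i|\ge\eps\binom nk$ always.

If the first $k-1$ letters of a state have degree $d$, then the state has
$d-1$ predecessors, each leading to it with probability at most $1/(d-1)$.
By induction on the number of steps,
\begin{equation}\label{uniform}
\Pr(\mbox{stage $i$ is at a given state at a given time}\mid
\mbox{earlier stages},X)\le\frac1{\eps|\Omega|}.
\end{equation}

Fix a $(k-1)$-set, with degree $d_i$ in $G_i$. We have $d_0\ge m/2$ except
with probability $e^{-\Omega(m)}$. The decrease $d_{i-1}-d_i$ is at most
$s$, and by (\ref{uniform}) its conditional mean is at most
$d_{i-1}/(\eps N)$. While $d_{i-1}\ge\sqrt m$, the conditional mean of
$d_i^{-s}$ is therefore at most $(1+2s/(\eps N))d_{i-1}^{-s}$. Stop when
the degree first falls below $\sqrt m$ and apply Markov's inequality. This
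shows that the degree falls so low with probability
$O(m^{-s/2})=O(n^{-50})$. By (\ref{spread}) and (\ref{uniform}), each stage
fails with probability $o(1)$.

Form a digraph on $[N]$ by taking each arc independently with probability
$100/(\eps^2N)$. For an arc $ij$, let $\alpha$ be the last state of stage
$i$ and $\beta$ the first state of stage $j$. Delete the arc if either
stage failed or if $Z(\alpha,\beta)<1/2$. Otherwise choose a link for it
from the bridge distribution reweighted by $w/Z\le2w$. By (\ref{uniform}),
given $X$, states taken from two or four different stages have bounded
joint density with respect to the uniform distribution. So by Lemma
\ref{Reserve} the expected number of deleted arcs is $o(N)$.

Next delete any two arcs with different tails and different heads whose
links share an inner set. Two arcs with four distinct ends do this with
probability $O(T^2/\binom nk)$. This accounts for $O(NT^2/\ell)=o(N)$
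deletions in expectation. The expected number of other pairs is $O(N)$. For
such a pair, given $X$ and the stages, let $\nu(S)$ and $\nu'(S)$ be the
probabilities that the two links use $S$ as an inner set. They meet with
probability at most
$$\sum_S\nu(S)\nu'(S)\le\frac12\sum_S\big(\nu(S)^2+\nu'(S)^2\big)
\le2(Y+Y'),$$
where $Y,Y'$ are evaluated at their ends. This has average $o(1)$.

By Chernoff's bound, with probability $1-o(1)$ there were at least $50N$
arcs from any set of at least $\eps N$ vertices to any disjoint such set.
So in some outcome an arc survives between every two such sets.

We finish with the depth-first search argument of \cite{BKS}. No arc leads
from a finished vertex to an unvisited one. When these two sets have equal
size, the search stack is therefore a path on at least $(1-2\eps)N$
vertices. An arc from its last $\lceil\eps N\rceil$ vertices to its first
$\lceil\eps N\rceil$ closes a cycle of length at least $(1-5\eps)N$. The
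trails avoid $X$ and the inner sets of the links lie in $X$, so this cycle
gives a closed trail of length at least $(1-5\eps)N\ell$.
\pf

\subsection{Finding Long Trails}\label{Long}

From here to the end of Section \ref{Link}, $m\ge3$ is fixed, $h=m-1$, and
$\eps$ is small in terms of $m$. The word {\it bounded} means bounded
independently of $n$. We are free to pass to a subsequence of the values of
$n$. We first cover most records by a bounded number of trails, each a
product of $m$ lanes. This requires a careful choice of lane lengths
$n_0,\ldots,n_h$.

Given $\bn=(n_0,\ldots,n_h)$ and integers $e_0,\ldots,e_h$, define linear
maps $\chi:\R^m\to\R$ and $\psi:\R^m\to\R^{h-1}$ by
$$\chi(t)=\sum_{i=0}^h\frac{e_it_i}{n_i},\qquad
\psi_i(t)=t_i-t_h-\frac{n_i-n_h}{n_0-n_h}(t_0-t_h)\quad(1\le i<h).$$
The kernel of $\psi$ is spanned by $\bn$ and $\one=(1,\ldots,1)$. Put
$\delta=\chi(\one)$, $\Lambda=\prod n_i\Z$ and
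$\Lambda_0=\Lambda\cap\ker\chi$.

\begin{lem}\label{Sizes}
Let $\alpha_0,\ldots,\alpha_h$ be distinct positive rationals with sum 1,
and let $\Delta>0$. Along a subsequence there are fixed nonzero integers
$e_i$ with sum 0 and greatest common divisor 1, and integers
$n_i=\alpha_in+O(1)$ with sum $n$, even for $i\ge1$, such that
\begin{enumerate}
\item[(a)] $|\delta|=\Theta(n^{-h})$;
\item[(b)] $\|\psi(t)\|\ge\Delta$ for all $t\in\Lambda_0\setminus\Z\bn$;
\item[(c)] the lattice $\psi(\Lambda_0)$ has determinant
$|\delta|\,n_0\cdots n_h/|n_0-n_h|$.
\end{enumerate}
\end{lem}

\proof
Let $A$ be a common denominator of the $\alpha_i$, and assume that $n$ is
constant modulo $2A$. Consider the vectors $\lambda$ for which the numbers
$\alpha_i(n+\lambda_i)$ are integers with sum $n$, even for $i\ge1$. They
form a coset, independent of $n$, of a full lattice in the hyperplane
$\alpha\cdot\lambda=0$.

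Write $\lambda^r=(\lambda_i^r)_i$. We choose $\lambda$ so that
$\alpha,\lambda^0,\ldots,\lambda^{m-2}$ are independent, and so that
$\alpha,\lambda^0,\ldots,\lambda^{m-3}$ stay independent when any one
coordinate is deleted. Each condition says that a determinant is nonzero.
These determinants are unchanged by adding a multiple of $\one$ to
$\lambda$. None vanishes identically: if exactly two of the coordinates
involved are equal, say $\lambda_i=\lambda_j$, it is
$\pm(\alpha_i-\alpha_j)$ times a nonzero Vandermonde determinant. So a
suitable $\lambda$ exists in the coset.

Let $e$ be a primitive integer vector such that $(e_i/\alpha_i)_i$ is
orthogonal to $\alpha,\lambda^0,\ldots,\lambda^{m-3}$. Then $\sum e_i=0$,
no $e_i$ is zero, and $(e_i/\alpha_i)_i$ is not orthogonal to
$\lambda^{m-2}$. Put $n_i=\alpha_i(n+K\lambda_i)$ for a large constant
$K\equiv1\pmod{2A}$. These are integers with the required sum and parities,
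and (a) follows from
$$\delta=\sum_{r\ge0}\frac{(-K)^r}{n^{r+1}}
\sum_i\frac{e_i}{\alpha_i}\lambda_i^r.$$

A vector of $\Lambda_0$ has the form $t=(z_in_i)_i$ with $z\in\Z^m$ and
$e\cdot z=0$. Hence $\alpha_iz_i=c\alpha_i+f(\lambda_i)$, where $f$ is a
rational polynomial of degree at most $m-3$ whose denominators are bounded
independently of $K$. Thus
$$t_i=cn_i+(n+K\lambda_i)f(\lambda_i).$$
If $f=0$ then $t\in\Z\bn$. Otherwise $(n+Kx)f(x)$ has degree between 1 and
$m-2$, and leading coefficient of size $\Omega(K)$. The map $\psi$
converges to a map with kernel spanned by $\alpha$ and $\one$, which is
injective on the span of $\lambda,\ldots,\lambda^{m-2}$. So
$\|\psi(t)\|=\Omega(K)$, and (b) holds for large $K$.

For (c), consider $t\mapsto(\psi(t),\chi(t),(t_0-t_h)/(n_0-n_h))$.
Evaluating this map on $\one$, $\bn$ and the unit vectors numbered
$1,\ldots,h-1$ shows that its determinant is $\pm\delta/(n_0-n_h)$. The
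lattice $\Lambda$ has a basis consisting of $\bn$, another $h-1$ vectors of
$\Lambda_0$, and a vector with $\chi=1$. So the image of $\Lambda$ has the
same determinant as $\psi(\Lambda_0)$.
\pf

Choose $D$ large in terms of $m$ and $\eps$, and put $q=D^2$. Choose
distinct rationals $\alpha_1,\ldots,\alpha_h$ strictly between
$(1-2\eps)/q$ and $(1-\eps)/q$. Apply Lemma \ref{Sizes} with $\Delta$ large
in terms of $D$.

We divide the alphabet as follows. Let $b$ be the largest even integer not
exceeding $(1-\eps)n/q$. The first $n-qb\sim\eps n$ letters are
{\it spacers}. The rest are cut into $q$ intervals of length $b$, called
{\it classes}. Each class is cut after its $n_1$th, \dots, $n_h$th letters
into {\it parts}. Let $E=|e_0\cdots e_h|$, and let $\sigma>2m^2/\eps$ be a
multiple of $m$. Cut each part into $\sigma E$ intervals, called
{\it pieces}, whose lengths are even and differ by at most 2. Every piece
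has length $\Omega(n)$. The label $\theta$ is constant on pieces, and takes
each multiple of $1/\sigma$ on $E$ pieces of each part.

A {\it phase} is a choice of $h$ classes. In a given phase, lane $i\ge1$
consists of the first $n_i$ letters of the $i$th chosen class. Lane 0
consists of the other $n_0$ letters. For $y$ in lane 0, let $\rho(y)$ be
the number of lanes $i\ge1$ whose letters are less than $y$.

To order lane $i\ge1$, sort its pieces into $\sigma|e_i|$ successive
groups. The $a$th group contains, from each part of the lane, $E/|e_i|$
pieces with label ${\rm sign}(e_i)a/\sigma$. Each piece is written in
increasing order. Order the pieces of lane 0 in the same way, using
$\theta-\rho/m$ in place of $\theta$.

Now insert the spacers into lane 0. Put $G=h\max_{i\ge1}n_i$ and
$\tau_g=\lfloor g(n_0-1)/G\rfloor$ for $g\in\Z$. The spacers, in increasing
order, form $G$ runs centered at the positions $\tau_0,\ldots,\tau_{G-1}$,
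and are shared among the runs as evenly as possible. Each run has length at
least $\eps q/h-1$, which is much larger than $D$ and $m$. The spacer in
position $t$ gets the label $e_0t/n_0$, which does not depend on the phase.
Finally, wherever two pieces of lane 0 meet with no spacer between them,
move the nearest spacer there. This affects only boundedly many runs.

Let $P(t)$ be the set consisting of the letter in position $t_i$ of lane
$i$, for each $i$. Each lane contributes an error of at most $2/\sigma$, so
$\theta(P(t))$ is within $\eps/m$ of $\chi(t)+\rho/m$, where $\rho$ is
evaluated at the letter from lane 0. We will use only points of the slab
$$\eps/m<\chi(t)<(1-\eps)/m.$$
For these points
\begin{equation}\label{decode}
\theta(P(t))\in\big(\rho/m,\ (\rho+1)/m\big).
\end{equation}
So $P(t)$ determines $\rho$. It therefore determines its letter from lane
0, and hence its phase.

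It remains to choose the paths. Assign $g\in\Z$ to the lane $i\ge1$ with
$i\equiv g\pmod h$. Of the $G/h$ residues modulo $G$ assigned to lane $i$,
declare $n_i-1$ to be {\it active}, spread as evenly as possible. Consider
the cubes $c+[-10,D+10]^{h-1}$, with $c\in(D+20)\Z^{h-1}$, that lie in the
Voronoi cell of $\psi(\Lambda_0)$. For each such cube and each $l=c+r$ with
$r\in\{0,\ldots,D-1\}^{h-1}$, define a monotone path $\gamma_l$ in $\Z^m$.
It steps in direction 0, except that for each active $g$, assigned to lane
$i$, it takes one step in direction $i$ when
$$t_0=\tau_g-r_i\quad\mbox{if } i<h,\qquad\qquad
t_0=\tau_g+2r_1\quad\mbox{if } i=h.$$
It passes through the point $(-D,l,0)$.

The path $\gamma_l$ is invariant under $\bn-\one$, so Lemma \ref{Product}
turns it into a walk with records $P(t)$. Each period of $k$ steps changes
$\chi$ by $-\delta$, and $\chi$ varies by $O(1/n)$ within a period. We keep
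a segment inside the slab with at least $(1-3\eps)/(m|\delta|)$ periods.

\begin{lem}\label{Trails}
Over all phases, these segments form a bounded number $M$ of disjoint
trails. Their total length is $(1-O_m(\eps))\binom nm$.
\end{lem}

\proof
Set $l_h=0$. On $\gamma_l$, each $t_i-l_i$ with $i\ge1$ is within 3 of
$t_0(n_i-1)/(n_0-1)$. Hence $\psi(t)\in l+[-9,9]^{h-1}$, which is interior
to the cube of $l$.

By (\ref{decode}), equal records belong to the same phase. So they come
from points $t\in\gamma_l$ and $t^*\in\gamma_{l'}$ with $t^*-t\in\Lambda$.
Both points lie in the slab and $\chi(\Lambda)=\Z$, so
$t^*-t\in\Lambda_0$. Both images under $\psi$ are interior to the Voronoi
cell, so they coincide. Hence $l=c+r$ and $l'=c+r'$ belong to the same
cube, and $t^*-t=j\bn$ for an integer $j$. By periodicity, $t'=t+j\one$
lies on $\gamma_{l'}$.

Comparing coordinates $0$ and $h$ gives $|j|\le6+|j|/2$, so $|j|\le12$.
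Consecutive $\tau_g$ are more than $3D+12$ apart. So the sets of active $g$
whose steps have been taken at $t$ and at $t'$ differ in at most one
element. Suppose, by symmetry, that $t'$ has taken one extra step, for $g$
in lane $i$.

If $i<h$ then $j=0$ and $r_i=r'_i+1$. This contradicts
$\tau_g-r'_i\le t_0\le\tau_g-r_i$. If $i=h$ then $j=1$ and $r'_1=r_1+1$.
This contradicts $\tau_g+2r'_1\le t_0+1\le\tau_g+2r_1+1$. So the two sets
agree, which gives $j=0$, $l=l'$ and $t=t^*$.

The Voronoi cell is convex and contains a ball of radius $\Delta/2$. So the
number of paths in a phase is between $1-2\eps$ and 1 times the determinant
in Lemma \ref{Sizes}(c). This is bounded, by (a). Each phase supplies at
least $(1-5\eps)n_0\cdots n_h/m$ records, and there are $\binom qh$ phases.
\pf

The links will rely on the following consequence of the construction.
\begin{equation}\label{free}
\parbox{0.82\textwidth}{A record of these trails has at most one spacer,
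and at most one letter from each part. If it has a spacer then its label
sum lies in $(0,1/m)$.}
\end{equation}

\subsection{Rearranging the Letters}\label{Arrange}

A link must turn the last state of one trail into the first state of the
next. In this subsection we plan that rearrangement. In the next we carry
it out by a walk.

Number the $M$ trails cyclically. Give each pair of successive trails its
own run of spacers, from which no spacer was moved in any phase. In the
first quarter of the run choose $4m-1$ consecutive spacers, the {\it gate},
and call every fourth one $z_0,\ldots,z_{m-2}$. Put
$V=\{z_1,\ldots,z_{m-3}\}$, so that $V$ is empty when $m=3$.

We have $\tau_{g+G}\equiv\tau_g-1\pmod{n_0}$. So once in every $n_0$
periods, each letter of lanes $1,\ldots,h$ in the state lies within $2D+2$
of the center of its own run of spacers. Each trail has $\Omega(n^2)$
periods. By discarding $O(n)$ of them we may assume that the first trail
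ends in such a period, on reading $z_1$, and that the second begins in such
a period, on reading $z_{m-3}$.

An {\it arrangement} places the letters of $[n]\setminus V$ around a
circle. Take the last state of the first trail, with record
$\{z_1,x_1,\ldots,x_{m-1}\}$, and close it into a circle by adding $z_1$.
Replace $z_i$ by $x_i$ for $1\le i\le m-3$. Replace $z_{m-2}\,j$, where $j$
is the next spacer, by $z_{m-2}\,x_{m-2}\,j\,x_{m-1}$. This is the initial
arrangement $\pi$. The final arrangement $\pi'$ is obtained from the first
state of the second trail by the mirror image of this rule, with
$z_{m-2-i}$ in the role of $z_i$. In both we put the spacer 1 at position
0.

A {\it break} in an arrangement is a gap between successive non-spacers
that are not of the form $x,x+1$ within one piece. An arrangement is
{\it neutral} if every break contains a spacer. It is {\it roomy} if it is
neutral and every position is within bounded distance of 11 consecutive
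spacers. Both $\pi$ and $\pi'$ are roomy. Two arrangements are {\it close}
if the two positions of every letter are a bounded distance apart.

We allow three kinds of moves between neutral arrangements. The symbol $j$,
however decorated, denotes a spacer. The words in (B) and (C) must have a
spacer on each side.
\begin{enumerate}
\item[(A)] Exchange a spacer with an adjacent letter.
\item[(B)] Replace $x\,j_1\,y\,j_2$ by $j_1\,y\,j_2\,x$. This
{\it crosses} the non-spacers $x$ and $y$.
\item[(C)] Replace $j_1j_2\,x\,j_3\,x'$ at one site by
$w\,j_1\,w'\,j_2j_3$, and replace $j'_1j'_2\,w\,j'_3\,w'$ at another site
by $x\,j'_1\,x'\,j'_2j'_3$. The pairs of non-spacers $\{x,x'\}$ and
$\{w,w'\}$ are called {\it dominoes}. The {\it route} of a domino is the
arc leading forward from its old site to its new site, sites included.
\end{enumerate}
A {\it batch} is a set of simultaneous moves of one kind whose sites do not
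touch. We also require that every position be within bounded distance of 11
consecutive spacers that the batch leaves alone.

\begin{lem}\label{Local}
Two close roomy arrangements are joined by a bounded number of batches of
kinds (A) and (B).
\end{lem}

\proof
Let $d\ge11$ bound the distances in the definitions of close and roomy. Cut
the circle into arcs with lengths between $L$ and $2L$, where $L$ is a
constant much larger than $d^2$. For $0\le t\le2L$, give a letter its new
position if that is among the first $t$ positions of an arc, and its old
position otherwise. Sorting by position, with a fixed rule for ties, gives
an arrangement $\pi_t$. The given arrangements are $\pi_0$ and $\pi_{2L}$.

Call the first and the $t$th positions of each arc {\it fronts}. An
interval of length $L$ contains at most three fronts. At distance more than
$3d$ from the fronts, $\pi_t$ agrees with $\pi_0$ or with $\pi_{2L}$. So
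$O(d)$ breaks near each front lack a spacer. Fill them with surplus spacers
taken from runs within distance $O(d^2)$.

After this, $\pi_t$ and $\pi_{t+1}$ are neutral and differ only in windows
of length $O(d^2)$ around the fronts. We enlarge and merge the windows so
that they do not touch, and so that each has at least $100d$ more spacers
than breaks. They still have length $O(d^2)$. Inside a window, the order of
the non-spacers changes only by moving at most two letters, each past at
most $3d$ others.

A spacer that is not alone in a break can be moved anywhere in the window
by moves (A). A spacer that is alone in a break can be freed by first
bringing in another. So the spacers can be redistributed in any way that
fills the breaks. In particular we can prepare any two successive
non-spacers for a move (B). Each crossing creates at most three breaks, so
the surplus lasts through all the crossings needed. Then we put the spacers
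in their required places.

This takes boundedly many moves in each window, and we treat the windows in
parallel. They occupy a small fraction of each arc, so the requirement on
batches holds.
\pf

Fix an integer $\beta>62M+100/\eps$. Cut each piece into intervals of
lengths $2\beta$ and $2\beta+2$, called {\it blocks}. Since pieces have
even length, we can do this so that the two lengths alternate, with
boundedly many exceptions.

\begin{lem}\label{Plan}
For each gate, a bounded positive number of batches transforms $\pi$ into
$\pi'$. They can be chosen so that the following hold over all $M$ gates.
\begin{enumerate}
\item[(a)] No domino is used twice. Each domino lies in one block, and its
letters are not consecutive integers.
\item[(b)] The route of a domino contains no other letter of its block, and
misses an arc of length at least $n/11$.
\end{enumerate}
\end{lem}

\proof
An interval of $\pi$ meets each lane in an interval of proportional length,
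up to a bounded error, and the spacers are evenly spread. So every block
occupies a bounded window. Moreover, list the blocks of one length in the
order of their first letters. If there are $B$ of them, the $a$th lies at
position $an/B+O(1)$. The same is true of $\pi'$, and each spacer has the
same position in $\pi$ and $\pi'$ up to a bounded error.

Hence $\pi$ is close to an arrangement made of {\it places}, each holding
one block in increasing order followed by at least 100 spacers. Some
permutation of the blocks among the places, preserving lengths, makes this
arrangement close to $\pi'$. By Lemma \ref{Local} it suffices to realize
that permutation.

A {\it layer} is a set of disjoint exchanges of blocks of equal length,
between places at least $n/10$ apart. Every permutation is a product of two
involutions. In an involution, the exchanges between distant places form
one layer. Sort the other exchanges $(a\,a')$ into ten groups, according to
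the tenth of the circle that contains $a$. For the exchanges of one group,
choose distinct places $c$ in the opposite half of the circle, holding
blocks of the right length, and use $(a\,a')=(a\,c)(a'\,c)(a\,c)$. So 62
layers suffice.

Number the letters of a block $0,\ldots,2p-1$. For $2\le c<p$, the pairs
$$\{a,\ p+((a+c)\bmod p)\},\qquad a=0,\ldots,p-1,$$
form a perfect matching with no pair of consecutive integers. These
matchings are disjoint, and there are more than $62M$ of them. Each time a
block is exchanged we use a new one. This gives (a).

We exchange two blocks one domino at a time, in order of $a$. Before each
move (C), we use Lemma \ref{Local} to put each of the two places in the
following order: the letters of the old block that leave later, the site of
the move, the letters of the new block that have arrived, and the surplus
spacers. The first and third groups each consist of at most three intervals
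of integers, so this arrangement can be made roomy. The route of the domino
begins after the letters of its block that leave later, and ends before
those that have arrived. This gives (b). All exchanges of a layer are done
in parallel.
\pf

\subsection{Linking the Trails}\label{Link}

\begin{lem}\label{Fixed}
If $m\ge3$ is fixed then there is a closed trail of length
$(1-o(1))\binom nm$.
\end{lem}

\proof
By Lemma \ref{Trails}, it suffices to join the $M$ trails by links without
repeating a record.

\medskip\noindent{\it Zones.}
Divide the spacers into $30|e_0|$ nearly equal intervals of integers,
called {\it zones}. The batches of Lemma \ref{Plan} move each spacer a
bounded distance. So a zone always lies in an arc of length at most
$n/30+O(1)$. Its labels lie in an arc of length $1/30+o(1)$.

Assign a zone to each pair $\{x,y\}$ of non-spacers. If the pair is a
domino, choose a zone that its route misses. Otherwise choose a zone whose
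letters $u$ all satisfy $\theta(\{u,x,y\})\notin(0,1/m)$. Split the batches
of kind (B) so that all pairs crossed in one batch have the same zone.

\medskip\noindent{\it Carrying out the moves.}
Except at the gate, the hand will consist of $V$ and two more letters, so
each record is $V$ together with a {\it triple}. Usually one of the two
letters is a spacer, the {\it passenger}, and the other is called the
{\it carried letter}. The carried letter and the letter read form the
{\it pair} of that step.

If we always swap the carried letter for the letter read, then the letters
are written in the order in which they are read. We call this
{\it copying}. Its pairs are adjacent letters of the arrangement. If instead
we keep the carried letter while passing some letters, it moves forward
over them. A move (A) carries one letter over another, and its pairs are
adjacent either before or after the move. A move (B) carries $x$ over
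$j_1yj_2$.

A move (C) takes three circuits of the arrangement. We describe one site;
the other is treated in the same way. In the first circuit, carry $j_3$
over $x'$, giving $j_1j_2xx'j_3$. In the second, carry $j_2$ over the next
two letters. In the third, carry $j_1$ over the next letter.

In the second circuit we make a detour at whichever site is reached first,
say the one with $xx'$. Let $u$ be the passenger. Swap $j_2,u$ for $x,x'$.
Pass everything up to the other site, and swap $x,x'$ for $w,w'$. Pass
everything up to the first site, and swap $w,w'$ for $j_2,u$. Then resume.
The first and last triples of the detour are $\{u,j_2,x\}$ and
$\{u,j_2,w'\}$. We regard them as having passenger $u$ and pairs
$\{j_2,x\}$ and $\{j_2,w'\}$. The others are {\it domino triples}. Each
consists of a domino together with $u$ or a letter met on its route.

To replace a passenger $u$ by $u'$, write the carried letter on reading
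$u'$. Pass everything up to the successor of $u$ in the arrangement, and
swap $u$ for that successor. This {\it handover} returns $u$ to its place,
so the arrangement is unchanged. The {\it tenure} of a passenger runs from
the record at which it is picked up to the record at which it is put back,
excluding domino triples. Triples made during a tenure are {\it passenger
triples}.

\medskip\noindent{\it Choosing the passengers.}
Join two letters in a graph $\Gamma$ if, for any gate, they are adjacent in
one of the arrangements or form a pair in one of the moves. This graph has
bounded degree. For each batch choose a {\it spot}, that is, 11 consecutive
spacers that the batch leaves alone:
$$j_5\,u_5\,j_4\,u_4\,j_3\,u_3\,j_2\,u_2\,j_1\,u_1\,j_0 .$$
For a batch of kind (B), choose it inside the zone of that batch. There are
boundedly many batches, each with $\Omega(n)$ disjoint candidates. So we
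can choose all the spots at $\Gamma$-distance at least 3 from one another
and from all the gates.

The passengers of a link are $z_{m-2}$, then $u_1,\ldots,u_5$ for each
batch in turn, and finally $z_0$. Between their two handovers, each of
$u_2,u_3,u_4$ traverses everything outside the spot. We perform a batch of
kind (A) or (B) with $u_2$, and a batch of kind (C) with $u_2,u_3,u_4$. At
all other times between handovers we copy.

\medskip\noindent{\it The gate.}
The first trail has just read $z_1$. Swap $x_i$ for $z_i$ for
$i=1,\ldots,m-2$, passing the spacers in between. The hand now consists of
$V$, the passenger $z_{m-2}$ and the carried letter $x_{m-1}$. Pass one
more spacer and begin copying. The arrangement being copied is $\pi$. The
link ends with the mirror image of these steps, which leads from copying
$\pi'$ with passenger $z_0$ to the first state of the second trail. If
$m\ge5$, we number the $x_i$ so that $\{x_{m-3},x_{m-2},x_{m-1}\}$ differs
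from the corresponding set at the end of the link.

This defines a closed walk. We now check that its records are distinct. The
first and last records of a link are counted as part of the trails.

\medskip\noindent{\it Links against trails.}
If $m>3$, every record of a link has two spacers or a domino, so
(\ref{free}) applies. If $m=3$, the same holds for domino triples, for
handovers, and for pairs that contain a spacer. By neutrality, any other
pair either consists of consecutive integers in one piece, or is crossed in
a move (B). Pairs within a piece, dominoes included, are covered by the
first sentence of (\ref{free}). The remaining crossed pairs are covered by
the second sentence and the choice of zone.

\medskip\noindent{\it Domino triples.}
The triples of one domino are distinct. By Lemma \ref{Plan}(b), the third
letter of each lies outside the block of the domino. So different dominoes
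have different triples.

Suppose that a triple $\{x,x',u\}$ of the domino $\{x,x'\}$ is also a
passenger triple. Then the passenger is $u$ and the pair is $\{x,x'\}$. By
Lemma \ref{Plan}(a), this pair is being crossed in a move (B). So $u$ lies
in a zone that the route misses. Nor is $u$ the passenger of the domino's
detour, since that belongs to a batch of kind (C). This is a contradiction.

\medskip\noindent{\it Passenger triples.}
The triples of one tenure are distinct. Indeed, the previous passenger
appears only in the opening handover, and the next passenger only in the
closing one. Each handover reads distinct letters. In between, each letter
is carried at most once, and is paired with distinct letters that have not
been carried before it.

So suppose that the same triple occurs at times $t$ and $t'$, possibly in
different links, and that no tenure contains both. Let $u$ be in tenure at
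$t$ and $u'$ at $t'$. The triple is $\{u,u',y\}$ for some $y$.

First let $y$ be in tenure at one of the two times, say $t$. Then $u$ and
$y$ are successive passengers, and they form the pair at time $t'$. They
are thus adjacent in $\Gamma$, and so lie in one spot. But the third letter
in a handover within a spot is one of the $j_i$ of that spot, which is
never a passenger. So it cannot be $u'$.

Otherwise $\{u',y\}$ is the pair at $t$ and $\{u,y\}$ is the pair at $t'$.
Then $u$ and $u'$ are at $\Gamma$-distance at most 2. So they lie in one
spot, or both lie in gates. A spot is intact during the tenures of its
passengers. In the first case $y$ therefore lies between $u$ and $u'$,
which are successive passengers. This is impossible, because the later one
is not read in the tenure of the earlier one until its own tenure begins.
In the second case the arrangement at both times is an initial or final
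one. There every other gate passenger has its two original neighbors. No
spacer is such a neighbor of two gate passengers, so this case is
impossible too.

Hence all triples are distinct, and the proof is complete for $m=3$.

\medskip\noindent{\it The case $m>3$.}
Suppose that $V\cup P=V'\cup P'$, where $P$ and $P'$ are triples of
different links. Then $V'\subseteq P$, $V\subseteq P'$ and
$P\setminus V'=P'\setminus V$. If $P$ is a domino triple, then $P'$
consists of that domino and a letter of $V$. It has no passenger, so it is
a triple of the same domino, contrary to Lemma \ref{Plan}(a).

So both are passenger triples, with passengers $u$ and $u'$, and
$P=\{u,u',v'\}$ with $v'\in V'$. Its pair is $\{u',v'\}$, so $u'$ is a gate
passenger. By symmetry so is $u$. But during the tenure of $u$ the letters
$u'$ and $v'$ are not adjacent, a contradiction.

There remain the records made before $z_{m-2}$ is picked up or after $z_0$
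is put back. They contain no passenger and no domino, and their spacers
identify the gate. Those at one end of a link are distinct by (\ref{lag}).
A record occurring at both ends would contain $z_1$ and $z_{m-3}$, and
hence all of $V$. Any further spacer in it lies after $z_{m-3}$ at the
start of the link, and before $z_1$ at the end. So it would consist of $V$
and three non-spacers, which our numbering of the $x_i$ excludes.
\pf

\subsection{Extending the Fixed Case}\label{Seed}

Now let $m\to\infty$ with $m\le n^{1/10}$. The hand is then large enough to
make linking much easier.

\begin{lem}\label{Keys}
Suppose that two states have records $P,P'\supseteq\{1,2\}$ with
$|P\setminus P'|\ge100$. Then there is a trail from the first to the second
in which every record contains $\{1,2\}$, has at most 40 letters outside
$P\cup P'$, and omits at most 40 letters of $P\cap P'$.
\end{lem}

\proof
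The letters 1 and 2 stay in the hand throughout. Write some other letter of
$P$, leaving a hand $H$. Choose $y\in P'\setminus\{1,2\}$. After a whole
number of rounds we want the hand to be $H'=P'\setminus\{y\}$, and the
cells to hold $y$ followed by the second state.

To achieve this, swap the letters of $H\setminus H'$ for those of
$H'\setminus H$. Then sort the cells by transpositions, each done by three
swaps using one position in the hand. Perform these at most $4n$
{\it basic swaps} one per round, with two idle rounds at each end. The hand
always has at most one letter outside $P\cup P'$, and omits at most three
letters of $P\cap P'$.

We now make the records distinct. Cut the circle of cells into three nearly
equal arcs, and call the traversal of one arc a {\it period}. In every
period except the last three, pick up a {\it key}: seven letters outside
$P\cup P'$ from that arc. Swap them for seven letters of the hand other
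than 1, 2 and the letters of keys being held. Undo these swaps one round
later. We avoid the cells used by the key being returned in the same period.
We also avoid the cells and letters involved in the basic swaps of the
current and the next round.

We choose each key to share at most one letter with every earlier key. This
is possible because at least $n/4$ letters are available, and earlier keys
contain only $O(n)$ pairs.

At most four keys are wholly or partly in the hand at a time, so the stated
bounds hold. Any other key has at most six letters in the record: one from
each of those four, one from the basic swaps, and the letter read. So a key
is contained in the record only from the reading of its last cell to the
next reading of its first cell. This takes at most $k$ steps. By
(\ref{lag}), a record that contains a key occurs only once.

Every record outside the first and last periods contains a key. The records
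of the first period, together with $P$, are distinct by (\ref{lag}), and
have at most 8 letters outside $P$. The same holds for the last period and
$P'$. These two families are disjoint since $|P\setminus P'|\ge100$.
\pf

\begin{lem}\label{Middle}
If $m\to\infty$ and $m\le n^{1/10}$ then $p(n,k)=(1-o(1))\binom nm$.
\end{lem}

\proof
Fix an integer $\mu\ge10^4+5/\eps$. Let $W$ consist of the last
$\lfloor\mu n/m\rfloor$ letters, and put $B=[n]\setminus W$. By Chebyshev's
inequality, all but an $\eps$-fraction of the $m$-sets have between $\mu/2$
and $2\mu$ letters in $W$.

Fix $j$ in this range, and put $r=m-j$ and $w=|W|-j$. Lemma \ref{Fixed}
gives a closed trail on $W$ with records $R(0),\ldots,R(L-1)$ of size $j$,
where $L\sim\binom{|W|}j$. Label $y\in B$ by
$\theta(y)=y/\lfloor\sqrt n\rfloor$, except that $\theta(1)=\theta(2)$.

Let $Q$ be an $(r-1)$-subset of $B\setminus\{1,2\}$, and put
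$N=|B\setminus Q|$. For $y\in B\setminus Q$, let $\rho(y)$ be the number of
letters of $Q$ less than $y$, and put
$$\phi(y)=\theta(Q\cup\{y\})-\rho(y)/r.$$
The set $B\setminus Q$ splits into at most $r$ intervals on which $\rho$ is
constant. So an arc of length $a$ contains $\phi(y)$ for
$aN+O(r\sqrt n)$ letters $y$. Sort $B\setminus Q$ by $\phi$, with 2
directly after 1. This gives a lane with $\phi(y(t))=t/N+o(1/r)$.

Put $\omega=w/(N-1)=o(1)$. For real $c$, the integer points $(v,t)$ with
$$c\le\omega t-v<c+1+\omega$$
form a monotone path invariant under $(w,N-1)$. Lemma \ref{Product} gives a
walk with records $Q\cup R(v)\cup\{y(t)\}$. We keep the portion with
$0\le v<L$, which has $(1+o(1))L/\omega$ records. We do this for
$(1-2\eps-o(1))w/r$ disjoint intervals $[c,c+1+\omega)$ inside
$(\eps\omega N/r,\ (1-\eps)\omega N/r)$.

All these records $P$, over all $j$ and $Q$, are distinct. Indeed,
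$P\cap W$ determines $j$ and $v$. Next,
$$\theta(P\cap B)-\frac v{\omega N}
=\frac{\rho(y(t))}r+\frac{\omega t-v}{\omega N}+o(1/r)$$
determines $\rho(y(t))$, and hence $y(t)$ and $Q$. Finally, $t$ itself is
determined, since adding $N$ to $t$ adds $\omega N$ to $\omega t-v$. For
given $j$ the number of records is
$$(1-2\eps-o(1))\binom{|B|-2}{r-1}\frac{LN}r
=(1-2\eps-o(1))\binom{|W|}j\binom{|B|}r.$$
No record contains both 1 and 2.

We now prepare the ends. Stop each trail in its last $\eps$-fraction, just
before a step that reads 2. Instead of writing 1 at that step, write a
letter of $R(v)$. Symmetrically, start the trail in its first
$\eps$-fraction, just after a step that writes 1, and alter the preceding
state so that this step reads a letter of $R(v)$. Each end now has a record
consisting of $Q\cup\{1,2\}$ and all but one letter of a set $R=R(v)$.

There are $\Omega(|W|^{j-1})$ choices of $R$ for each end. We choose them
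greedily so that any two ends satisfy
\begin{equation}\label{apart}
|R\cap R'|<\mu/10\quad\mbox{whenever}\quad|Q\triangle Q'|\le200.
\end{equation}
This is possible because $O(n^{201})$ other ends are relevant, each
excludes $O(|W|^{j-\mu/10})$ choices, and $|W|\ge n^{9/10}$.

Call two trails adjacent if their sets satisfy $|Q\triangle Q'|\le1$. This
graph is connected. The cube of a connected graph on at least three
vertices is Hamiltonian \cite{Kar}. So we can order the trails cyclically
with $|Q\triangle Q'|\le3$ for successive ones. By (\ref{apart}), Lemma
\ref{Keys} gives a link from each to the next. Its records contain
$\{1,2\}$, so it meets the trails only at its own ends, provided that
different links are disjoint.

Suppose that a record $P$ lies on two links, whose ends have sets
$Q_a,R_a$ for $a=1,2$ and $a=3,4$ respectively. Lemma \ref{Keys} gives
$|(P\cap B)\triangle Q_a|\le85$ for each $a$. So (\ref{apart}) applies to
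any two of the four ends, and $|P\cap W|\ge\mu/2-85$. All but at most 80
letters of $P\cap W$ lie in $(R_1\cup R_2)\cap(R_3\cup R_4)$. Hence
$\mu/2-165\le4\mu/10$, a contradiction.

We have thus formed a closed trail of length $(1-O(\eps))\binom nm$.
\pf

\subsection{Proof of Theorem \ref{Near}}\label{Proof}

Suppose that the theorem fails for some $\eps$, along a sequence of pairs
$(n,k)$ with $n\to\infty$ and $m=n-k\ge3$. Pass to a subsequence. If $k$ is
constant, we contradict Result \ref{CHHM}. If $m$ is constant, we
contradict Lemma \ref{Fixed}. Otherwise we may assume that $k$ and $m$ both
tend to infinity, and that either $m\le n^{1/10}$ throughout or
$m\ge n^{1/10}$ throughout. This contradicts Lemma \ref{Middle} or Lemma
\ref{Large}.
\pf

\section{Remarks}\label{Remarks}

The hypothesis $m\ge3$ is visible in Section \ref{Link}. A link needs two
letters in the hand, one to do the rearranging and one to keep the records
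of different rounds apart. When $m=2$ the hand has only one letter.

The proof gives no useful rate of convergence. In Lemma \ref{Fixed} the
constants are chosen in a long sequence, and Lemma \ref{Middle} inherits
them.

A letter that occurs $a$ times in a packing lies in $ak$ of its windows.
Hence
$$p(n,k)\ \le\ n\left\lfloor\frac1n\binom nk\right\rfloor.$$
It is natural to ask whether equality holds for all large $n$ and all
$k\le n-3$. This would confirm, for large $k$, the suggestion in
\cite{CHHM} that $n_0(k)=k+3$ suffices in Result \ref{GJKO}. We have not
proved it. Our constructions discard a small proportion of the subsets, and
we have no way to recover them. Theorem \ref{Near} shows that any
obstruction can cost only $o(\binom nk)$ subsets.

\end{document}
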